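# Bach-flat four-manifolds with round umbilic boundary are locally conformally flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact Bach-flat four-manifold whose boundary is umbilic and conformal to the round three-sphere is locally conformally flat. We deduce a sharp boundary inequality whose equality cases are the spherical caps. This gives the hemisphere theorem of Gursky and Zhang without its $S$-flatness hypothesis and without a Yamabe minimizer. The main step is to show that a smooth Bach-flat metric is conformal to an Einstein metric near any umbilic part of the boundary on which the Weyl tensor vanishes.

## 1. Introduction

Throughout, $M$ is connected and metrics are smooth up to the boundary. We write $R$, $P$, $W$ for the scalar, Schouten and Weyl curvatures. We write $H$ for the mean curvature of $\partial M$, so that $H=3$ for the unit ball of $\mathbb R^4$. A four-manifold is *Bach-flat* if
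$$B_{bd}:=\nabla^a\nabla^cW_{abcd}+P^{ac}W_{abcd}=0 .$$
We abbreviate "locally conformally flat" to LCF. A compact connected four-manifold with boundary $(X,g)$ is a *Poincaré–Einstein (PE) compactification* if, for some smooth boundary defining function $\sigma$, the metric $g_+=\sigma^{-2}g$ satisfies $\mathrm{Ric}(g_+)=-3g_+$.

### Previous results

Gursky and Zhang [GZ] consider the third-order boundary tensor of Chang and Ge [ChG],
$$S_{ij}=\nabla^aW_{ai0j}+\nabla^aW_{aj0i}-\nabla^0W_{0i0j}+\tfrac43HW_{0i0j},$$
where $0$ is the normal direction. Its vanishing is conformally invariant. Their main theorem is the following.

> Let $(M^4,g)$ be compact and Bach-flat, with umbilic boundary and $S=0$. Suppose that a Yamabe minimizer $g_Y\in[g]$, normalized by $R=12$ and $H=0$, has boundary isometric to the unit sphere $S^3$. Then $(M,g_Y)$ is the round hemisphere.

They observe that a merely conformally round boundary allows other solutions, such as $(S^3\times S^1)\setminus B^4$. The later rigidity theorems for Bach-flat metrics in [Z] keep the hypothesis $S=0$ and use integral curvature conditions.

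Min-Oo conjectured that the hemisphere is the only compact $n$-manifold with $R\ge n(n-1)$ whose boundary is a totally geodesic unit sphere. This is false in general [BMN]. It was proved in the standard conformal class by Hang and Wang [HW], and for LCF metrics by Spiegel [Sp], following Raulot [Ra]. Spiegel also treats smaller caps under a pointwise lower bound for $H$.

Maldacena [Ma] proposed that a boundary condition selects the Einstein metrics among the Bach-flat ones. This has been studied at the level of formal power series by Alaee and Woolgar [AW] and by Blitz and Gover [BG]. (The formal statement in [BG] assumes only umbilicity. Example 3 below shows that $W|_{\partial M}=0$ must also be assumed.) Anderson [An] treated the Bach equation with real-analytic Cauchy data of Einstein type.

### New results

**Theorem 1.** *Let $(M^4,g)$ be compact and Bach-flat, with nonempty umbilic boundary. Suppose that each boundary component is conformally diffeomorphic to the round $S^3$. Then $g$ is LCF.*

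*More precisely, the manifolds satisfying these hypotheses are exactly the closed LCF four-manifolds with the interiors of finitely many (at least one) disjoint closed round balls removed. If $M$ is simply connected and $\partial M$ is connected, then $M$ is conformally diffeomorphic to the hemisphere.*

Here a round ball means a Euclidean ball in a conformal chart. There is no assumption on $S$, on the Yamabe invariant, on the size of the curvature, or on the topology of $M$. Only the Dirichlet data of the Bach equation are prescribed, namely the conformal class and the trace-free second fundamental form of the boundary. The condition $S=0$ is now a conclusion.

**Theorem 2.** *Let $(M,g)$ be as in Theorem 1, and suppose that $R\ge12$ and $H\geq 0$. Let $\Sigma$ be a boundary component, and write its metric as $u^2h_0$, where $u>0$ and $h_0$ has constant curvature $1$. Put*
$$a=\frac1{|S^3|}\int_\Sigma u\,dv_{h_0},\qquad b=\frac1{3|S^3|}\int_\Sigma Hu^2\,dv_{h_0}.$$
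*Then*
$$b^2\le a^2-a^4 .$$
*Equality holds if and only if $u$ is constant and $(M,g)$ is isometric to a closed geodesic ball of radius at most $\pi/2$ in the unit sphere $S^4$.*

Taking $u=1$ gives Min-Oo's conjecture for Bach-flat metrics.

**Corollary.** *A compact Bach-flat four-manifold with $R\ge12$, whose boundary is umbilic, has $H\ge0$, and is isometric to the unit $S^3$, is the round hemisphere.*

This contains the theorem of Gursky and Zhang. The tensor $S$ is unrestricted, and the metric need not be a Yamabe minimizer or have constant scalar curvature.

Theorem 1 comes from a structure theorem that allows arbitrary boundary metrics.

**Theorem 3.** *Let $(M^4,g)$ be Bach-flat with nonempty boundary.*

*(a) Let $\Sigma$ be an open umbilic subset of $\partial M$ along which $W=0$. Then on a neighbourhood of $\Sigma$ there is a smooth defining function $\sigma$ such that $g_+=\sigma^{-2}g$ satisfies $\mathrm{Ric}(g_+)=-3g_+$.*

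*(b) Suppose that $M$ is compact, $\partial M$ is umbilic, $W=0$ along $\partial M$, and $g$ is not LCF. Then there is a compact, possibly empty, umbilic hypersurface $Z\subset \operatorname{int}M$ such that each component of $\operatorname{int}M\setminus Z$ is the interior of a PE compactification. If some component of $\partial M$ has nonnegative Yamabe constant, then $\partial M$ is connected and $(M,g)$ is itself a PE compactification.*

*(c) Let $\Sigma$ be a compact umbilic boundary component whose metric is conformal to one of constant curvature. Then $W=0$ along $\Sigma$. If also $S=0$ on $\Sigma$, then $g$ is LCF on all of $M$.*

The first assertion of (c) is Lemma 3.2 of [GZ]. The hypotheses of (a) are well known to be necessary [ChG, Go]. Part (a) gives an exact Einstein metric from data that are only smooth. Apart from the lemma just mentioned, Theorems 1–3 are new to the best of my knowledge.

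The proof uses the fact that Bach-flatness is the Yang–Mills equation for the conformal tractor connection. We show that suitable parallel sections of a Yang–Mills connection extend off a hypersurface, and we apply this to the normal tractor of the boundary. Unless $g$ is LCF, the resulting parallel tractor is unique up to sign. It therefore exists globally on a double cover, whatever the fundamental group.

### Quoted results

Besides the classical theorems of Liouville and Kuiper [K], we use the following.

**(A)** (Witten–Yau [WY]; Cai–Galloway [CaG, Theorem 1].) If one boundary component of a PE compactification is conformal to a metric of nonnegative scalar curvature, then the boundary is connected.

**(B)** (Qing [Q, Theorem 0.1].) If the boundary of a four-dimensional PE compactification is conformal to the round $S^3$, then $g_+$ is the metric of hyperbolic space.

**(C)** (Schoen–Yau [SY, Proposition 3.3 and Theorem 4.5].) For a closed LCF four-manifold of positive scalar curvature, the developing map embeds the universal cover conformally as a domain in $S^4$.

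## 2. Parallel sections of Yang–Mills connections

In this section the dimension is arbitrary. A connection on a real vector bundle is *Yang–Mills* if its curvature satisfies $\nabla^aF_{ab}=0$. It need not preserve a positive definite metric.

We need the standard Carleman estimate for $\mathcal D=d+d^*$ (compare [BW, Chapter 8]). Let $q$ be a point of a Riemannian manifold, and let $2\delta$ be smaller than the injectivity radius at $q$. For $0<T\le\delta$ put
$$t=\operatorname{dist}(q,\cdot)-\delta,\qquad A_T=\{0\le t\le T\},\qquad \varphi=\tfrac{\tau}{2}(T-t)^2 .$$

**Lemma 2.1.** *For each sufficiently small $T$ there is a constant $C$ such that, for all large $\tau$ and all differential forms $v\in H^1_0(A_T)$,*
$$\tau\|e^\varphi v\|_{L^2}^2\le C\|e^\varphi\mathcal Dv\|_{L^2}^2 .$$

*Proof.* We may assume that $v$ is smooth with compact support. Write $\mathcal D=\sum c(e_a)\nabla_{e_a}$, where $c(e)=e\wedge{}-\iota_e$. Identify the form bundles over the spheres $\{t=\text{const}\}$ by radial parallel transport. Replace the volume measure by a uniformly equivalent product measure.

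For unit vectors $e_i\perp\partial_t$, the endomorphisms $c(\partial_t)c(e_i)$ are skew and invertible. Hence, up to a bounded term of order zero,
$$-c(\partial_t)\mathcal D=\partial_t+\Lambda_t,$$
where $\Lambda_t$ is a smooth family of symmetric first-order elliptic operators on the sphere.

Put $z=e^\varphi v$ and $G=\Lambda_t+\tau(T-t)$. Then $e^\varphi(\partial_t+\Lambda_t)v=\partial_tz+Gz$. Integration by parts in $t$ gives
$$\|\partial_tz+Gz\|^2=\|\partial_tz\|^2+\|Gz\|^2+\tau\|z\|^2-\langle\dot\Lambda_tz,z\rangle .$$
The elliptic estimate on the spheres gives a constant $C_0$, independent of $T$ and $\tau$, such that
$$\|\dot\Lambda_tz\|\le C_0(\|\Lambda_tz\|+\|z\|)\le C_0\big(\|Gz\|+(\tau T+1)\|z\|\big).$$
Therefore
$$\|\partial_tz+Gz\|^2\ge\big(\tau-C_0\tau T-C_0-C_0^2/4\big)\|z\|^2 .$$
Choose $T$ with $C_0T\le1/2$. For large $\tau$ the right side absorbs the omitted term of order zero. ∎

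The next proof couples an elliptic system to a transport equation. This idea appears in unique continuation for Einstein metrics [Bi] and in the extension of Killing fields [AIK].

**Proposition 2.2.** *Let $\nabla$ be a Yang–Mills connection on a bundle $V$ over a Riemannian manifold $M$. Let $\Sigma\subset\partial M$ be open, with inward unit normal $n$. Suppose that a section $s$ of $V|_\Sigma$ satisfies*
$$\nabla_Ys=0,\qquad F(n,Y)s=0\qquad\text{for all }Y\in T\Sigma .$$
*Then the extension of $s$ by parallel transport along normal geodesics is parallel in a neighbourhood of $\Sigma$.*

*Proof.* Fix $p\in\Sigma$. Near $p$ choose Fermi coordinates $(x,r)$, where $r$ is the distance to $\Sigma$. Also choose a trivialization of $V$, and use it to define norms. Put
$$\omega_a=\nabla_as,\qquad U_{ab}=F_{ab}s .$$
Both vanish on $\Sigma$. For the tangential components of $U$ this holds because $s$ is parallel along $\Sigma$. For the other components it is the second hypothesis.

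Since $\nabla_{\partial_r}s=0$, we have $\omega(\partial_r)=0$ and $\nabla_{\partial_r}(\omega(\partial_i))=U(\partial_r,\partial_i)$. Thus
$$|\omega|(x,r)\le C\int_0^r|U|(x,r')\,dr' .\tag{2.1}$$
The Bianchi identity and the Yang–Mills equation give
$$\nabla_{[a}U_{bc]}=F_{[bc}\,\omega_{a]},\qquad \nabla^aU_{ab}=F_{ab}\,\omega^a .$$
Regarding $U$ in the trivialization as a tuple of ordinary two-forms, we obtain
$$|\mathcal DU|\le C(|U|+|\omega|).\tag{2.2}$$

Extend the metric smoothly across $\Sigma$ near $p$. Let $q$ be the point at a small distance $\delta$ from $p$ along the outward normal geodesic, and define $t$, $A_T$, $\varphi$ as above. On $M$ the function $t$ is nonnegative and vanishes only at $p$. So the sets $L_T=M\cap A_T$ are neighbourhoods of $p$ in $M$ that shrink to $p$ as $T\to0$. Also $\partial_rt(p)=1$. Fix $T$ so small that Lemma 2.1 applies and $L_T$ lies in a Fermi coordinate box on which $\partial_rt>0$.

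If $(x,r)\in L_T$ and $0\le r'\le r$, then $(x,r')\in L_T$ and $\varphi(x,r)\le\varphi(x,r')$. Hence (2.1), the Cauchy–Schwarz inequality and (2.2) give
$$\|e^\varphi\omega\|_{L^2(L_T)}+\|e^\varphi\mathcal DU\|_{L^2(L_T)}\le C\|e^\varphi U\|_{L^2(L_T)},\tag{2.3}$$
with $C$ independent of $\tau$.

Let $\chi(t)$ be a cutoff equal to $1$ for $t\le T/2$ and to $0$ near $t=T$. Because $U|_\Sigma=0$, the extension of $\chi U$ by zero is Lipschitz and lies in $H_0^1(A_T)$. Lemma 2.1 and (2.3) give
$$\tau\|e^\varphi\chi U\|^2\le C\|e^\varphi U\|_{L^2(L_T)}^2\le C\|e^\varphi\chi U\|^2+C'e^{\tau T^2/4},$$
with constants independent of $\tau$. For large $\tau$ it follows that
$$e^{9\tau T^2/16}\,\|U\|^2_{L^2(L_{T/4})}\le C'e^{\tau T^2/4}.$$
Letting $\tau\to\infty$ gives $U=0$ on $L_{T/4}$. By (2.1), $\omega=0$ there as well. ∎

**Corollary 2.3.** *Let $\nabla$ be a Yang–Mills connection on $V\to M$. Let $\mathcal K_x\subset V_x$ consist of the values at $x$ of parallel sections defined near $x$. Then $\mathcal K$ is a smooth subbundle of constant rank, locally spanned by parallel sections.*

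*Proof.* Let $x$ be an interior point. Let $\ell$ be smaller than the injectivity radius at $x$ and the distance from $x$ to $\partial M$. Extend a parallel germ at $x$ to a section $s$ on $B(x,\ell)$ by radial parallel transport.

Suppose that $s$ is parallel on $B(x,\ell')$ with $0<\ell'<\ell$. By continuity, $\nabla s=0$ and $Fs=0$ on $\partial B(x,\ell')$. Proposition 2.2, applied to the exterior of this ball, shows that $s$ is parallel on a larger ball. Hence $s$ is parallel on all of $B(x,\ell)$.

The radius $\ell$ can be chosen locally uniformly. So for nearby interior points $x$ and $y$, every parallel germ at either point extends to the other. This proves the assertion in the interior.

Near a boundary point, take a Fermi box $O\times[0,\epsilon)$ with $O$ a ball. Its interior is simply connected, so $\mathcal K$ has a parallel frame there. Parallel transport along the $r$-lines extends this frame smoothly to $r=0$, and the extension is parallel by continuity. ∎

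## 3. The tractor connection

From now on the dimension is four. Our conventions are $[\nabla_a,\nabla_b]\mu_c=R_{abcd}\mu^d$ and
$$R_{abcd}=W_{abcd}+g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc}.$$
The Cotton tensor $C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac}$ is trace-free and has zero cyclic sum. Moreover
$$\nabla^cW_{abcd}=C_{abd},\qquad B_{bd}=\nabla^aC_{abd}+P^{ac}W_{abcd}.\tag{3.1}$$

The tractor bundle [BEG] is $\mathcal T=\mathbb R\oplus T^*M\oplus\mathbb R$, with the connection
$$\nabla_a(\sigma,\mu_b,\rho)=\big(\nabla_a\sigma-\mu_a,\ \ \nabla_a\mu_b+P_{ab}\sigma+g_{ab}\rho,\ \ \nabla_a\rho-P_{ab}\mu^b\big).\tag{3.2}$$
This connection preserves the Lorentzian form $|(\sigma,\mu,\rho)|^2=2\sigma\rho+|\mu|^2$. Its curvature is
$$F_{ab}(\sigma,\mu_c,\rho)=\big(0,\ \ W_{abcd}\mu^d+C_{abc}\sigma,\ \ -C_{abd}\mu^d\big).\tag{3.3}$$
The three lemmas of this section are known. We include their short proofs.

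**Lemma 3.1** ([KL], [GSS]). *If $g$ is Bach-flat, the tractor connection is Yang–Mills.*

*Proof.* Take a section $I=(\sigma,\mu,\rho)$ with $\nabla I=0$ at a given point. At that point $(\nabla^aF_{ab})I=\nabla^a(F_{ab}I)$. We compute this from (3.1)–(3.3).

The first component vanishes because $W$ and $C$ are trace-free. The second is
$$(C_{cdb}+C_{dbc}+C_{bcd})\mu^d+(\nabla^aC_{abc}+P^{ad}W_{abdc})\sigma=B_{bc}\sigma .$$
The third is
$$-(\nabla^aC_{abd})\mu^d+P^{ad}C_{abd}\sigma-P^{ac}(W_{abcd}\mu^d+C_{abc}\sigma)=-B_{bd}\mu^d .$$
Both vanish when $B=0$. ∎

Part (i) of the next lemma is from [BEG, Go]. Part (ii) is a form of Brinkmann's theorem [Br].

**Lemma 3.2.** *(i) If $I=(\sigma,\mu,\rho)$ is parallel and $|I|^2=1$, then $g_+=\sigma^{-2}g$ satisfies $\mathrm{Ric}(g_+)=-3g_+$ where $\sigma\neq0$. On the zero set of $\sigma$ we have $|d\sigma|=1$, and this set is umbilic.*

*(ii) If a connected open set carries two linearly independent parallel tractors, then $W=0$ on that set.*

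*Proof.* For a parallel tractor, (3.2) gives
$$\mu=d\sigma,\qquad \nabla^2\sigma+\sigma P=-\rho g.\tag{3.4}$$

(i) The Schouten tensor of $g_+$ is
$$P+\sigma^{-1}\nabla^2\sigma-\tfrac12\sigma^{-2}|d\sigma|^2g=-\tfrac12|I|^2g_+=-\tfrac12g_+ .$$
This is the stated Einstein equation. Where $\sigma=0$ we have $|d\sigma|^2=|I|^2=1$ and $\nabla^2\sigma=-\rho g$, which gives the remaining claims.

(ii) By (3.4), a parallel tractor whose first component vanishes on an open set is zero. Let $I$ and $I'$ be independent parallel tractors. Eliminating $C$ from $FI=FI'=0$ gives
$$W_{abcd}\,\xi^d=0,\qquad \xi=\sigma'\,d\sigma-\sigma\,d\sigma' .$$
In dimension four, $W_{abcd}W^{abc}{}_e=\frac14|W|^2g_{de}$. So $\xi=0$ on the open set where $W\ne0$. If this set were nonempty, it would contain a ball on which $\sigma\neq0$, and $\sigma'/\sigma$ would be constant on that ball. Then $I'$ would be a multiple of $I$, a contradiction. ∎

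On a boundary piece $\Sigma$, let the index $0$ denote the inward unit normal $n$, and let $i,j,k,l$ be tangential indices. Write $h$ for the induced metric and $P^\Sigma$ for its Schouten tensor. Put $E_{ij}=W_{0i0j}$. This tensor is symmetric and trace-free.

**Lemma 3.3** (compare [GZ, §3]). *Suppose that $\Sigma$ is totally geodesic. Then along $\Sigma$,*
$$P_{0i}=0,\qquad P_{ij}=P^\Sigma_{ij}+E_{ij},\qquad C_{i00}=(\operatorname{div}_hE)_i,\tag{3.5}$$
$$B_{00}=\operatorname{div}_h\operatorname{div}_hE+\langle P^\Sigma,E\rangle+|E|^2 .\tag{3.6}$$
*Moreover $W=0$ wherever $E=0$.*

*Proof.* The Codazzi equation gives $R_{ijk0}=0$. Hence $P_{0i}=0$ and $W_{ijk0}=0$.

Put $Q_{ij}=P_{ij}-P^\Sigma_{ij}$. Since $h$ has no Weyl curvature, the Gauss equation reads
$$W_{ijkl}=-(h_{ik}Q_{jl}-h_{jk}Q_{il}+h_{jl}Q_{ik}-h_{il}Q_{jk}).$$
Tracing over $i,k$ gives $E=Q+(\operatorname{tr}Q)h$. As $E$ is trace-free, $Q=E$. This also proves the last assertion.

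The normal $n$ is parallel along $\Sigma$. So tangential covariant derivatives commute with taking normal and tangential components. Also $(\nabla_0W)_{i000}=0$ and $(\nabla_0C)_{000}=0$ by skew-symmetry. Therefore (3.1) gives
$$C_{i00}=\nabla_h^jE_{ij},\qquad B_{00}=\nabla_h^iC_{i00}+P^{ij}E_{ij},$$
and (3.6) follows. ∎

## 4. Proofs of Theorems 3 and 1

All statements in these two theorems are conformally invariant. The boundary value and the normal derivative of a conformal factor can be prescribed freely. We therefore assume in this section that $H=0$, so that umbilic parts of the boundary are totally geodesic. In Theorem 3(c) we also assume that $h$ has constant curvature.

**Proof of Theorem 3(a).** Consider the normal tractor $N=(0,n,0)$ along $\Sigma$. By (3.2) and (3.5),
$$\nabla_iN=(0,\nabla_in,-P_{i0})=0 .$$
By (3.3) and (3.5), and because $W$ vanishes identically on $\Sigma$,
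$$F_{0i}N=(0,\ W_{0ic0},\ C_{i00})=(0,\ 0,\ (\operatorname{div}_hE)_i)=0 .$$
By Lemma 3.1 and Proposition 2.2, $N$ extends to a parallel tractor $I=(\sigma,\mu,\rho)$ near $\Sigma$, with $|I|^2=1$. On $\Sigma$ we have $\sigma=0$ and $\nabla\sigma=n$. So $\sigma$ is a defining function near $\Sigma$, and Lemma 3.2(i) applies. ∎

**Proof of Theorem 3(b).** Let $\mathcal K\subset\mathcal T$ be the subbundle given by Corollary 2.3. By the proof of (a), it contains $N$ along $\partial M$. Since $g$ is not LCF, Lemma 3.2(ii) shows that $\mathcal K$ has rank exactly one. The tractor form is positive on $\mathcal K$ at the boundary, and hence everywhere by parallel transport. Thus
$$\widehat M=\{I\in\mathcal K:\ |I|^2=1\}$$
is a compact, possibly disconnected, double cover of $M$. Its local sections are the parallel unit tractors. Give it the lifted metric.

Let $\hat\sigma:\widehat M\to\mathbb R$ send a tractor to its first component. This smooth function changes sign under the deck involution. It vanishes on $\partial\widehat M$, which consists of the tractors $\pm N$. By Lemma 3.2(i), $|d\hat\sigma|=1$ on its zero set. So the zero set is the disjoint union of $\partial\widehat M$ and a compact embedded umbilic hypersurface in the interior. This hypersurface is invariant under the deck involution. Let $Z$ be its image in $M$.

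The covering map takes $\{\hat\sigma>0\}$ diffeomorphically onto $\operatorname{int}M\setminus Z$. The closure $X$ of any component of $\{\hat\sigma>0\}$ is a compact manifold with boundary, and $\hat\sigma$ is a defining function on it. By Lemma 3.2(i), $X$ is a PE compactification. This proves the first claim.

Now let $\Sigma$ be a component of $\partial M$ with nonnegative Yamabe constant. Its lift $\widehat\Sigma=N(\Sigma)$ is a boundary component of one such $X$. By (A), $\partial X=\widehat\Sigma$. Hence $X$ is both open and closed in $\widehat M$, so $X\to M$ is a covering. This covering has one sheet, because $\hat\sigma\ge0$ on $X$ while the deck involution changes the sign of $\hat\sigma$. Thus $X\cong M$. ∎

**Proof of Theorem 3(c).** Since $P^\Sigma$ is a constant multiple of $h$, we have $\langle P^\Sigma,E\rangle=0$. Integrating (3.6) over $\Sigma$ gives $E=0$. So $W=0$ along $\Sigma$.

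It follows that all tangential derivatives of $W$ vanish on $\Sigma$. Hence, along $\Sigma$,
$$C_{abd}=\nabla_0W_{ab0d},\qquad S_{ij}=\pm\nabla_0W_{0i0j}=\pm C_{0ij},$$
where the sign depends on the choice of normal. In particular $C_{ab0}=0$. Also $C_{ijk}=0$, because $P_{ij}=P_{ij}^\Sigma$ is parallel on $\Sigma$.

If $S=0$, then $C=0$ on $\Sigma$, and so $F=0$ at every point of $\Sigma$. Thus $\mathcal T|_\Sigma$ has local parallel frames, and their members satisfy the hypotheses of Proposition 2.2. By Corollary 2.3, $\mathcal K=\mathcal T$ on all of $M$. Hence $F\equiv0$ and $W\equiv0$. ∎

**Proof of Theorem 1.** By the first assertion of Theorem 3(c), $W=0$ along $\partial M$. Suppose that $g$ is not LCF. By Theorem 3(b), $M$ is a PE compactification whose boundary is connected and conformal to the round $S^3$. By (B), its Einstein metric is hyperbolic. Then $W\equiv0$, a contradiction. So $g$ is LCF.

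Next we describe a collar of a boundary component $\Sigma$. By (3.1) and (3.3), the tractor connection is flat. The collar is simply connected, so a parallel frame identifies $\mathcal T$ over it with $\mathbb R^{5,1}$. The null section $e=(0,0,1)$ satisfies $\nabla_Ye=(0,Y,0)$. Therefore $x\mapsto[e(x)]$ is a conformal immersion of the collar into the projectivized light cone, which is $S^4$.

The unit vector $N$ is constant along $\Sigma$ and orthogonal to $e$. So $\Sigma$ is mapped into the round three-sphere determined by $N^\perp$. This map is a local diffeomorphism between three-spheres, hence a diffeomorphism. Consequently,
$$\text{a small collar of }\Sigma\text{ is conformal to a one-sided neighbourhood of a round }S^3\subset S^4.\tag{4.1}$$

For each boundary component, glue in the round ball on the other side of this sphere. The result is a closed LCF manifold $\overline M$, and $M$ is the complement of the interiors of these balls. Conversely, every such complement is Bach-flat with umbilic, conformally round boundary components.

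If $M$ is simply connected, so is $\overline M$. By Kuiper's theorem $\overline M$ is conformal to $S^4$, and by Liouville's theorem the balls are round balls of $S^4$. If there is only one, then $M$ is conformal to the hemisphere. ∎

*Remark.* The same proof shows that $g$ is LCF when only one boundary component is conformally round, provided $\partial M$ is umbilic and $W$ vanishes along the other components.

## 5. Proof of Theorem 2

We follow Spiegel [Sp] in applying (C) to the double of $M$. We then test against the static potential of a spherical cap. A similar test is used in [ZZ].

**Step 1: the double.** By Theorem 1 and (4.1), reflection in round spheres gives the double $DM$ a smooth LCF structure. Let $g_1$ be a smooth metric in this conformal class. The doubled metric is $w^2g_1$, where $w$ is positive, Lipschitz, and smooth up to the boundary on each half. On each half, with $\nu$ the outward $g_1$-unit normal,
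$$Rw^3=-6\Delta_{g_1}w+R_{g_1}w,\qquad Hw^2=3\partial_\nu w+H_{g_1}w.\tag{5.1}$$
The two values of $H_{g_1}$ along $\partial M$ are opposite. So the two outward normal derivatives of $w$ have sum $\frac23Hw^2\ge0$. Integration by parts on both halves gives
$$-6\Delta_{g_1}w+R_{g_1}w\ge12w^3\quad\text{weakly}.\tag{5.2}$$
This calculation is local, so (5.2) also holds for locally defined choices of $g_1$.

Test (5.2) with a positive first eigenfunction $\psi$ of $-6\Delta_{g_1}+R_{g_1}$. The first eigenvalue must be positive, so $\psi^2g_1$ has positive scalar curvature. By (C), the universal cover of $DM$ is a domain $\Omega\subset S^4$. Its deck group $\Gamma$ acts by Möbius transformations.

From now on write the lifted metric as $w^2g_{S^4}$, and let $\Delta$ be the Laplacian of $S^4$. Then
$$(-\Delta+2)w\ge2w^3\tag{5.3}$$
weakly on $\Omega$.

**Step 2: (5.3) holds on all of $S^4$.** We first show that each set $\{w\le k\}$ is compact in $\Omega$. This is clear if $\Gamma$ is finite.

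Otherwise, let $O'\Subset O\subset\Omega$ be round balls such that the translates $\gamma O$ are pairwise disjoint. Their radii $r_\gamma$ tend to zero as $\gamma$ leaves finite subsets of $\Gamma$. Each map $\gamma:O\to\gamma O$ is an isometry of Poincaré metrics. So its spherical dilation satisfies $|\gamma'|\le Cr_\gamma$ on $O'$ whenever $r_\gamma$ is small. Since $w(\gamma x)|\gamma'(x)|=w(x)$, we get $\inf_{\gamma O'}w\to\infty$. The translates of finitely many such balls $O'$ cover $\Omega$, and the compactness follows.

Setting $w=\infty$ outside $\Omega$ therefore gives a continuous function $S^4\to(0,\infty]$.

Let $\theta$ be smooth, concave and nondecreasing, with $\theta(y)=y$ for $y\le1$ and $\theta$ constant for $y\ge2$. Put $\theta_k(y)=k\theta(y/k)$ and $w_k=\theta_k(w)$. The functions $w_k$ are Lipschitz on $S^4$ and increase to $w$.

Test (5.3) with $\theta_k'(w)$ times a nonnegative smooth function on $S^4$. This product has compact support in $\Omega$. Using $\theta_k''\le0$ and $\theta_k(y)\ge y\theta_k'(y)$, we obtain
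$$(-\Delta+2)w_k\ge2\theta_k'(w)w^3\ge0\quad\text{weakly on }S^4,$$
where the middle term is taken to be zero outside $\Omega$.

The Green function of $-\Delta+2$ is bounded below by a constant $c>0$. At a point $x_0\in\Omega$ near which $w$ is smooth, we therefore have
$$w(x_0)\ge w_k(x_0)\ge2c\int_{S^4}w_k .$$
By monotone convergence, $w\in L^1(S^4)$. In particular $\Omega$ has full measure. Fatou's lemma now gives $w^3\in L^1(S^4)$, and shows that (5.3) holds on $S^4$ in the sense of distributions.

**Step 3: the inequality.** Choose $\alpha\in(0,\pi/2]$ with $\sin\alpha=\min(a,1)$. Let $D\subset S^4$ be a closed ball of radius $\alpha$.

A lift of $\Sigma$ to $\Omega$ is a round sphere that projects diffeomorphically to $\Sigma$. Every conformal map between round three-spheres extends to a Möbius transformation of $S^4$, with either choice of sides. So we may choose the developing map in Step 1 so that:

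- the lift of $\Sigma$ is $\partial D$;
- the adjacent lift of $M$ lies on the inner side of $\partial D$;
- $g_{S^4}$ induces the metric $\sin^2\!\alpha\;h_0$ on $\partial D$.

By (5.1), with derivatives taken from inside $D$, we have on $\partial D$
$$w=\frac u{\sin\alpha},\qquad \partial_\nu w=\tfrac13Hw^2-w\cot\alpha .\tag{5.4}$$

Let $f$ be the cosine of the distance to the centre of $D$. Then $-\Delta f=4f$, and $f>0$ in the interior of $D$. On $\partial D$ we have $f=\cos\alpha$ and $\partial_\nu f=-\sin\alpha$. Rewrite (5.3) as
$$(-\Delta-4)(w-1)\ge2(w-1)^2(w+2).$$

We pair this with $f$ on $D$. To justify the pairing, note that $w$ is smooth on an inner collar of $\partial D$. Split $f$ into two nonnegative smooth parts, one supported in that collar and one compactly supported in the interior of $D$. Apply Green's formula to the first and the distributional inequality to the second. With (5.4), this gives
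$$
\begin{aligned}
0\le\frac2{|\partial D|}\int_D(w-1)^2(w+2)f
&\le\frac1{|\partial D|}\int_{\partial D}\big((w-1)\partial_\nu f-f\partial_\nu w\big)\\
&=\sin\alpha-a+\frac{\cos\alpha}{\sin^2\alpha}\,(a\cos\alpha-b).
\end{aligned}
$$

There are three cases.

- If $a>1$, the right side is $1-a<0$, which is impossible.
- If $a=1$, the right side is zero, so $w\equiv1$ on $D$. Then $b=0$ by (5.4).
- If $a<1$, then $\sin\alpha=a$ and $\cos\alpha>0$. So $0\le b\le a\sqrt{1-a^2}$, and equality on the right forces $w\equiv1$ on $D$.

This proves the inequality, and shows that equality implies $w\equiv1$ on $D$.

**Step 4: equality.** Suppose $w\equiv1$ on $D$. Then $D\subset\Omega$ and $u=\sin\alpha$.

If another lift of a boundary component met $D$, it would lie in the interior of $D$. Both normal derivatives of $w$ would vanish on it, so it would have $H=0$ by Step 1. It would then be a great sphere inside an open hemisphere, which is impossible.

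Hence $D$ is a component of the preimage of $M$, and $D\to M$ is a Riemannian covering. It has one sheet because it is injective on $\partial D$. So $M$ is isometric to $D$.

Conversely, a ball of radius $\alpha$ with $u$ constant has $a=\sin\alpha$ and $b=\sin\alpha\cos\alpha$, which gives equality. ∎

## 6. Sharpness

The examples of [BMN] show that Bach-flatness cannot be omitted from the Corollary. The following examples concern the boundary hypotheses. Let $\eta_1,\eta_2,\eta_3$ be the standard left-invariant orthonormal coframe of the unit $S^3$.

**Example 1: umbilicity and roundness are both needed in Theorem 1.** For $\epsilon>0$ and $0\le s\le1$, put
$$g=\Phi^{-1}ds^2+s^2(\eta_1^2+\eta_2^2+\Phi\,\eta_3^2),\qquad\Phi=1+\epsilon(s^2-s^4).$$
This is a smooth metric on the closed four-ball. In the coordinate $1/s$, the metric $s^{-4}g$ is one of LeBrun's scalar-flat Kähler metrics [L]. So $g$ is half conformally flat, and hence Bach-flat.

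The sphere $s^2=1/2$ is umbilic, because $\Phi'=0$ there. It is a non-round Berger sphere, so it is not conformally flat. Umbilic hypersurfaces of LCF manifolds are conformally flat, so $g$ is not LCF on $\{s^2\le1/2\}$.

Thus $\{s\le1\}$ is a non-LCF Bach-flat ball whose boundary is the unit round sphere but is not umbilic. Also, $\{s^2\le1/2\}$ is a non-LCF Bach-flat ball whose boundary is umbilic and, for small $\epsilon$, arbitrarily close to round.

**Example 2: $S^3$ cannot be replaced by a general spherical space form.** Let $k\ge3$ be an integer. Choose $y_0>1$ with $3y_0+y_0^{-1}=2k$, and for $y\ge y_0$ put
$$g_+=\frac{dy^2}{\Psi}+(y^2-1)(\eta_1^2+\eta_2^2)+\Psi\eta_3^2,\qquad \Psi=y^2-1-\frac{(y_0^2-1)^2}{y_0}\,\frac{y}{y^2-1}.$$
This is an AdS–Taub–bolt metric [CEJM], and $\mathrm{Ric}(g_+)=-3g_+$. We have $\Psi>0$ for $y>y_0$, $\Psi(y_0)=0$ and $\Psi'(y_0)=2k$. So the quotient by $\mathbb Z_k$ along the Hopf fibres is smooth at $y=y_0$. It is a complete metric on a plane bundle over $S^2$.

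The metric $y^{-2}g_+$ gives a Bach-flat compactification whose boundary is a totally geodesic round lens space $S^3/\mathbb Z_k$. It is not LCF, since otherwise $g_+$ would be a complete hyperbolic metric on a simply connected manifold that is not contractible.

**Example 3: the condition $W|_{\partial M}=0$ is needed in Theorem 3(a).** The product $S^2\times S^2_+$ of a unit sphere and a unit hemisphere is Einstein, hence Bach-flat, and its boundary is totally geodesic. Its Weyl tensor vanishes nowhere. So its conformal class contains no metric that is Poincaré–Einstein at the boundary, even formally.
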